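\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{{\sc Proof. }}{\hfill$\Box$\vspace{0.1in}}

\title{A Simple Quadratic-Time 2-Approximation Algorithm for rSPR Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Phylogenetic trees inferred from different genes of the same species often disagree, and the
rooted subtree prune and regraft (rSPR) distance is a standard measure of the disagreement.
Computing it is NP-hard. Chen, Machida, and Wang proved that it can be approximated within
a ratio of~2 in cubic time, and Olver {\em et al.} obtained the same ratio in quadratic time.
Both proofs are long. We give a short, self-contained proof with a new {\em quadratic}-time
algorithm. We let the components of an agreement forest overlap in the second tree, and
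charge each component for the edges on its {\em boundary} there. One dynamic program
minimizes the total charge, and deleting the charged edges yields an agreement forest.
The ratio is~2 because an edge has two endpoints.
\end{abstract}

\section{Introduction}\label{sec:intro}
Hybridization and horizontal transfer can give two genes different histories. The two genes
then yield different phylogenetic trees $T$ and $F$ on the same set $X$ of species. One way to
compare the trees is to cut both into the same collection of smaller trees, called an
{\em agreement forest}. This notion is due to Hein {\em et al.}~\cite{HJWZ96}. Bordewich and
Semple~\cite{BS05} showed that, with a suitable convention at the root, the least number of
edges to be cut from each tree equals the rooted subtree prune and regraft (rSPR) distance.
They also showed that this number is NP-hard to compute.

Approximation algorithms for the problem have a long history. Bonet {\em et al.}~\cite{BSMA06}
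proved a ratio of~5. Ratio~3 was reached in \cite{BMS08,RSW07}, and then in linear time by
Whidden and Zeh~\cite{WZ09}. Shi {\em et al.}~\cite{SFYW16} lowered the ratio to~2.5, and
Chen, Machida, and Wang~\cite{CMW16a} to~$\frac{7}{3}$. The first polynomial-time
2-approximation is due to Schalekamp {\em et al.}~\cite{SvZvdS16}, whose analysis uses linear
programming duality. Chen, Machida, and Wang~\cite{CMW16b} then gave a cubic-time
2-approximation with a combinatorial analysis, which rests on search trees, objects called
keys, and separate arguments for four kinds of stopper vertices. Olver
{\em et al.}~\cite{OSSSZ23} later simplified the algorithm of \cite{SvZvdS16} and implemented
it in quadratic time. Theirs is the simplest earlier proof that we know. In each round it
colors the leaves, applies three refinement procedures, and looks for a pair of components to
be merged again at the end, while the analysis maintains a feasible dual solution.
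See \cite{SPZ+26} for a recent account of these results and of exact algorithms.

In this paper, we prove the theorem of \cite{CMW16b} by a different method, with the running
time of \cite{OSSSZ23}. An agreement forest is a partition of $X$ into blocks such that $T$ and
$F$ agree on each block, the blocks span disjoint subtrees of $T$, and they span disjoint
subtrees of $F$. We drop the last requirement. In exchange, each block pays for every edge of
$F$ that has exactly one endpoint in the subtree spanned by the block. The proof then consists
of three observations. First, an optimal agreement forest pays at most twice the rSPR distance.
Second, deleting the edges that were paid for restores the dropped requirement and preserves
the other two. Third, since the blocks no longer interact in $F$, a cheapest partition can be
found by dynamic programming. In particular, we never examine local conflicts between the
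trees or estimate how much a single deletion lowers the distance.

Several ingredients come from earlier work. Isolating each block and counting each edge of an
optimal solution twice is the idea behind the isolating-cut algorithm of Dahlhaus
{\em et al.}~\cite{DJPSY94} for multiway cut. Our cost function was suggested by the integer
program in \cite{OSSSZ23}; it amounts to replacing the disjointness constraints of one tree by
fixed penalties. Our dynamic program extends the classical one for maximum agreement
subtrees~\cite{SW93}. A weighted form of the latter is used to compute agreement forests exactly
in \cite{FKV25}, and similar recurrences are used to reconcile gene trees with species
trees~\cite{BAK12}. Dropping disjointness in {\em both} trees was studied, for unrooted trees,
in \cite{ACK+26}, and leaves an NP-hard problem. As far as we know, the one-sided relaxation has
not been used to approximate the rSPR distance before. Our proofs do not rely on any result
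from these papers.

Section~\ref{sec:prob} states the problem and derives the main theorem from two others.
After the elementary facts in Section~\ref{sec:basic}, we prove the first of the two in
Section~\ref{sec:bound} and the second in Section~\ref{sec:dp}.

\section{The rSPR Distance Problem and the Main Theorems}\label{sec:prob}
Let $X$ be a set of $n\ge 1$ labels. A {\em phylogenetic forest} on $X$ is a rooted forest whose
leaves are the elements of $X$ and whose other vertices have exactly two children each. Edges
are directed from parent (the {\em tail}) to child (the {\em head}), and every vertex is a
descendant of itself. Isomorphisms, written $\cong$, preserve edge directions and labels.

Let $F$ be such a forest, and let $U$ be a nonempty set of vertices in one component of $F$.
We write $F[U]$ for the smallest connected subgraph of $F$ containing $U$. Its root is the lowest
common ancestor $\ell_F(U)$ of $U$. A leaf is never an inner vertex of a path, so $F[U]$ contains
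no element of $X\setminus U$. If $U\subseteq X$, then $F|U$ denotes the tree obtained from $F[U]$
by suppressing every vertex with exactly one child.

A set $C$ of edges of $F$ defines a partition $\Pi(F,C)$ of $X$, in which two labels share a block
if they lie in the same component of $F-C$. We write $F\ominus C$ for the forest consisting of the
trees $F|Y$ with $Y\in\Pi(F,C)$. We call $C$ a {\em cut} if every component of $F-C$ contains
an element of $X$.

Following \cite{CMW16b}, we allow the second input to be disconnected. A {\em tree-forest (TF)
pair} is a pair $(T,F)$ of phylogenetic forests on $X$ in which $T$ is a tree. A cut $C$ of $F$ is
an {\em agreement cut} of $(T,F)$ if $T\ominus C_T\cong F\ominus C$ for some cut $C_T$ of $T$.

\medskip
{\sf The rSPR Distance Problem:} Find a smallest agreement cut of a given TF-pair $(T,F)$.
\medskip

The size of a smallest agreement cut is the {\em rSPR distance} $d(T,F)$. (The root convention
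of \cite{BS05} is obtained by giving the roots of two input trees a common dummy leaf as a sibling.
We treat that leaf as an ordinary element of $X$.) From now on, $(T,F)$ is a fixed TF-pair.

We now define the relaxation. A nonempty set $Y\subseteq X$ is {\em compatible} if it lies in one
component of $F$ and $T|Y\cong F|Y$. A partition $P$ of a (possibly empty) subset of $X$ is
{\em admissible} if
\begin{enumerate}
\item every block of $P$ is compatible, and
\item the trees $T[Y]$ with $Y\in P$ are pairwise vertex-disjoint.
\end{enumerate}
The trees $F[Y]$ are allowed to overlap. The {\em boundary} $\partial K$ of a subgraph $K$ of $F$
is the set of edges of $F$ with exactly one endpoint in $K$. The {\em cost} of an admissible
partition $P$ is
\[
c(P)=\sum_{Y\in P}\bigl|\partial F[Y]\bigr| .
\]
For example, let $T=((x_1,x_2),(x_3,x_4))$ and $F=((x_1,x_3),(x_2,x_4))$. The blocks $\{x_1,x_2\}$
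and $\{x_3,x_4\}$ form an admissible partition, although they overlap in $F$. The boundary of each
block consists of the edges entering the two leaves of the other block, so the cost is~4.

\begin{theorem}\label{th:bound}
The following hold:
\begin{enumerate}
\item Some admissible partition of $X$ has cost at most $2d(T,F)$.
\item Every admissible partition $P$ of $X$ can be turned, in $O(n^2)$ time, into an agreement
cut of size at most $c(P)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:dp}
An admissible partition of $X$ of minimum cost can be found in $O(n^2)$ time.
\end{theorem}

Together they give the main theorem of \cite{CMW16b}, with quadratic time in place of cubic time.

\begin{theorem}\label{th:main}
There is an $O(n^2)$-time algorithm that returns, for every TF-pair $(T,F)$ on $n$ labels,
an agreement cut of size at most $2d(T,F)$.
\end{theorem}
\begin{proof}
Find a cheapest admissible partition $P$ of $X$ by Theorem~\ref{th:dp}, and turn it into an
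agreement cut $C$ by Statement~2 in Theorem~\ref{th:bound}. By Statement~1,
$|C|\le c(P)\le 2d(T,F)$.
\end{proof}

The other main theorem of \cite{CMW16b} asserts that one can find in quadratic time a {\em good}
cut, that is, a cut $C$ whose deletion lowers the distance by at least $\frac12|C|$. The cut in
Theorem~\ref{th:main} lowers the distance to~0, so it is good.

\section{Basic Definitions and Facts}\label{sec:basic}
The facts in this section are standard; we prove them to keep the paper self-contained.

Let $B$ be a set of edges in a phylogenetic forest $G$ on $X$. {\em Trimming} $B$ is the following
operation: while some component of $G-B$ contains no element of $X$, remove from $B$ one edge
incident to that component. Such an edge exists because every component of $G$ has a leaf.
Each step joins a component without labels to one other component, and so leaves $\Pi(G,B)$
unchanged. There are $O(n)$ steps, each taking $O(n)$ time. Thus trimming produces, in $O(n^2)$
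time, a cut $C\subseteq B$ with $\Pi(G,C)=\Pi(G,B)$.

\begin{lemma}\label{lem:partition}
A cut $C$ of $F$ is an agreement cut if and only if $\Pi(F,C)$ is admissible.
\end{lemma}
\begin{proof}
Let $P=\Pi(F,C)$. If $T\ominus C_T\cong F\ominus C$, then $\Pi(T,C_T)=P$ and every block of $P$ is
compatible. The trees $T[Y]$ with $Y\in P$ lie in different components of $T-C_T$, so $P$ is
admissible.

Conversely, let $P$ be admissible, and let $B$ consist of the edges of $T$ that lie in no $T[Y]$
with $Y\in P$. These trees are vertex-disjoint, so each is a component of $T-B$. Hence trimming
$B$ gives a cut $C_T$ with $\Pi(T,C_T)=P$. Since all blocks are compatible,
$T\ominus C_T\cong F\ominus C$.
\end{proof}

\begin{lemma}\label{lem:subset}
Let $Z$ and $Z'$ be nonempty subsets of a compatible set $Y$. Then $Z$ is compatible. Moreover,
if $F[Z]$ and $F[Z']$ are vertex-disjoint, then so are $T[Z]$ and $T[Z']$.
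\end{lemma}
\begin{proof}
Both $T[Y]$ and $F[Y]$ arise from the tree $S=T|Y\cong F|Y$ by subdividing edges. These
subdivisions turn $S[Z]$ into $T[Z]$ and $F[Z]$, respectively, and likewise for $Z'$. Hence
$T|Z\cong S|Z\cong F|Z$. Subdividing edges does not change whether two subtrees of $S$ share
a vertex, which gives the second assertion.
\end{proof}

\section{Boundaries and Lower Bounds}\label{sec:bound}
This section proves Theorem~\ref{th:bound}. We first note that, among the connected subgraphs of
$F$ with a given set of labels, the smallest one has a smallest boundary.

\begin{lemma}\label{lem:boundary}
Let $K$ be a connected subgraph of $F$, and suppose that the set $Y$ of elements of $X$ in $K$ is
nonempty. Then $|\partial F[Y]|\le|\partial K|$.
\end{lemma}
\begin{proof}
If $K\ne F[Y]$, then the tree $K$ has a vertex $v\notin Y$ of degree~1. Since $v\notin X$, its
degree in $F$ is at least~2. So deleting $v$ from $K$ adds one edge to the boundary and removes at
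least one. Repeat until $K=F[Y]$.
\end{proof}

The next lemma is Statement~1 in Theorem~\ref{th:bound}. It says that half of the minimum cost is
a lower bound on $d(T,F)$.

\begin{lemma}\label{lem:lower}
If $C$ is a smallest agreement cut, then $\Pi(F,C)$ is admissible and has cost at most $2d(T,F)$.
\end{lemma}
\begin{proof}
The partition is admissible by Lemma~\ref{lem:partition}. Each edge of $C$ lies in the boundaries
of exactly two components of $F-C$, and no other edge lies in any of these boundaries. Summing
Lemma~\ref{lem:boundary} over the components $K$ of $F-C$ gives
$c(\Pi(F,C))\le\sum_K|\partial K|=2|C|=2d(T,F)$.
\end{proof}

For Statement~2, we delete all the boundaries at once.

\begin{lemma}\label{lem:upper}
Let $P$ be an admissible partition of $X$, and let $B=\bigcup_{Y\in P}\partial F[Y]$. Then trimming
$B$ yields an agreement cut of size at most $c(P)$.
\end{lemma}
\begin{proof}
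We have $|B|\le c(P)$, and trimming preserves $\Pi(F,B)$. So by Lemma~\ref{lem:partition} it
suffices to show that $\Pi(F,B)$ is admissible.

For $Y\in P$, a path in $F-B$ that starts in $F[Y]$ cannot leave $F[Y]$, and the only labels in
$F[Y]$ are those of $Y$. Hence every block of $\Pi(F,B)$ is contained in a block of $P$, and is
compatible by Lemma~\ref{lem:subset}.

Now let $Z$ and $Z'$ be distinct blocks of $\Pi(F,B)$, contained in the blocks $Y$ and $Y'$ of $P$,
respectively. If $Y\ne Y'$, then $T[Z]$ and $T[Z']$ are vertex-disjoint because $T[Y]$ and $T[Y']$
are. If $Y=Y'$, they are vertex-disjoint by Lemma~\ref{lem:subset}, because $F[Z]$ and $F[Z']$ lie
in different components of $F-B$.
\end{proof}

Each of the at most $n$ sets $\partial F[Y]$ can be computed in $O(n)$ time, and trimming takes
$O(n^2)$ time. This completes the proof of Theorem~\ref{th:bound}.

\section{Finding a Cheapest Admissible Partition}\label{sec:dp}
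It remains to prove Theorem~\ref{th:dp}. For a vertex $\alpha$ of $T$, let $L_\alpha$ be its set of
leaf descendants, and let $g(\alpha)$ be the minimum cost of an admissible partition of $L_\alpha$.
This minimum exists because the partition into singletons is admissible. We want the value of $g$
at the root of $T$.

We work upward in $T$. At most one block can pass through $\alpha$, and we only need to remember
which vertex $v$ of $F$ this unfinished block has reached. Formally, a {\em partial solution at
$(\alpha,v)$} is a pair $(A,Q)$ such that
\begin{enumerate}
\item $A\subseteq L_\alpha$ is compatible and consists of descendants of $v$ in $F$, and
\item $Q$ is an admissible partition of $L_\alpha\setminus A$, and no $T[Y]$ with $Y\in Q$ shares a
vertex with $T[A\cup\{\alpha\}]$.
\end{enumerate}
Its {\em cost} is $c(Q)+h(A,v)$, where $h(A,v)$ counts the edges of $F$ whose tails are in
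$F[A\cup\{v\}]$ and whose heads are not. Let $f(\alpha,v)$ be the minimum cost of a partial solution
at $(\alpha,v)$, where $\min\emptyset=\infty$. Finally, let $\delta(v)\in\{0,1\}$ be the number of
edges entering $v$ in $F$. Since $v$ is the root of $F[A\cup\{v\}]$,
\begin{equation}\label{eq:h}
\bigl|\partial F[A\cup\{v\}]\bigr|=h(A,v)+\delta(v).
\end{equation}

\subsection{The Recurrences}
Below, $\alpha_1,\alpha_2$ are the children of $\alpha$ in $T$, and $v_1,v_2$ are the children of
$v$ in $F$. A term that refers to the children of a leaf is omitted.

\begin{lemma}\label{lem:f}
$f(\alpha,v)$ is the minimum of the following terms, over $i,j\in\{1,2\}$:
\begin{itemize}
\item[\rm F1.] $f(\alpha,v_j)+1$;
\item[\rm F2.] $f(\alpha_i,v)+g(\alpha_{3-i})$;
\item[\rm F3.] $f(\alpha_1,v_j)+f(\alpha_2,v_{3-j})$;
\item[\rm F4.] $0$, provided that $\alpha$ and $v$ are the same element of $X$.
\end{itemize}
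\end{lemma}
\begin{proof}
Let $(A,Q)$ be a partial solution at $(\alpha,v)$. No $T[Y]$ with $Y\in Q$ contains $\alpha$. So if
$\alpha$ is not a leaf, then $Q=Q_1\cup Q_2$, where $Q_i$ consists of the blocks inside
$L_{\alpha_i}$. At least one of the four cases below applies to $(A,Q)$. We show that the minimum
cost in each case is the corresponding term.

\medskip
{\em Case 1:} $A$ lies below a child $v_j$ of $v$. The partial solutions of this kind are exactly the
partial solutions at $(\alpha,v_j)$. We have $h(A,v)=h(A,v_j)+1$, the extra edge being $(v,v_{3-j})$.
This gives F1.

\medskip
{\em Case 2:} $A$ lies below a child $\alpha_i$ of $\alpha$. The partial solutions of this kind are
exactly the pairs $(A,Q_1\cup Q_2)$ in which $(A,Q_i)$ is a partial solution at $(\alpha_i,v)$ and
$Q_{3-i}$ is an admissible partition of $L_{\alpha_{3-i}}$. The two costs add, which gives F2.

\medskip
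{\em Case 3:} $\ell_T(A)=\alpha$, $\ell_F(A)=v$, and $|A|\ge2$. Let $A_i=A\cap L_{\alpha_i}$. An
isomorphism from $T|A$ to $F|A$ matches the two subtrees below one root with the two below the other.
So compatibility of $A$ means that $A_1$ and $A_2$ are compatible and that, for some $j$, they lie
below $v_j$ and $v_{3-j}$, respectively. Moreover, $T[A]$ consists of $\alpha$ joined to the two trees
$T[A_i\cup\{\alpha_i\}]$. Hence the partial solutions of this kind are exactly the pairs
$(A_1\cup A_2,Q_1\cup Q_2)$ in which, for some $j$, $(A_1,Q_1)$ is a partial solution at
$(\alpha_1,v_j)$ and $(A_2,Q_2)$ is one at $(\alpha_2,v_{3-j})$. Both edges leaving $v$ lie in $F[A]$,
so $h(A,v)=h(A_1,v_j)+h(A_2,v_{3-j})$. This gives F3.

\medskip
{\em Case 4:} $\ell_T(A)=\alpha$, $\ell_F(A)=v$, and $|A|=1$. Such a partial solution exists exactly
when $\alpha$ and $v$ are the same leaf $x$. It is then $(\{x\},\emptyset)$ and has cost~0, which
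gives F4.
\end{proof}

\begin{lemma}\label{lem:g}
$g(\alpha)$ is the minimum of the following terms, over all vertices $v$ of $F$:
\begin{itemize}
\item[\rm G1.] $g(\alpha_1)+g(\alpha_2)$;
\item[\rm G2.] $f(\alpha,v)+\delta(v)$.
\end{itemize}
\end{lemma}
\begin{proof}
The union of admissible partitions of $L_{\alpha_1}$ and $L_{\alpha_2}$ is admissible, so $g(\alpha)$
is at most G1. If $(A,Q)$ is a partial solution at $(\alpha,v)$, then $Q\cup\{A\}$ is an admissible
partition of $L_\alpha$. Its cost is at most $c(Q)+h(A,v)+\delta(v)$, by \eqref{eq:h} and
Lemma~\ref{lem:boundary} with $K=F[A\cup\{v\}]$. So $g(\alpha)$ is at most each term G2.

Conversely, let $P$ be a cheapest admissible partition of $L_\alpha$. If no $T[Y]$ with $Y\in P$
contains $\alpha$, then $\alpha$ is not a leaf and $P$ splits into admissible partitions of
$L_{\alpha_1}$ and $L_{\alpha_2}$. Thus $c(P)\ge g(\alpha_1)+g(\alpha_2)$. Otherwise, let $A\in P$ be
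the block with $\alpha$ in $T[A]$, and let $v=\ell_F(A)$. Then $(A,P\setminus\{A\})$ is a partial
solution at $(\alpha,v)$, and its cost is $c(P)-\delta(v)$ by \eqref{eq:h}. Thus
$c(P)\ge f(\alpha,v)+\delta(v)$.
\end{proof}

\subsection{Summarizing the Algorithm}
The complete algorithm for Theorem~\ref{th:main} has three steps.
\begin{enumerate}
\item Visit the vertices $\alpha$ of $T$ in postorder. At each $\alpha$, compute $f(\alpha,v)$ by
Lemma~\ref{lem:f} for all vertices $v$ of $F$ in postorder, and then compute $g(\alpha)$ by
Lemma~\ref{lem:g}. Record a minimizing term for each finite value.

\item Trace the recorded terms back from the value of $g$ at the root of $T$. Each use of G2 opens
a new block, and each use of F4 puts its leaf into the block last opened on that branch of the trace.
Let $P$ be the resulting partition of $X$.

\item Trim $\bigcup_{Y\in P}\partial F[Y]$ and return the result.
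\end{enumerate}
Each of $T$ and $F$ has fewer than $2n$ vertices. In Step~1, each value of $f$ takes constant time and
each value of $g$ takes $O(n)$ time, given the values computed before it. Step~2 carries out the
constructions in the proofs of Lemmas~\ref{lem:f} and~\ref{lem:g}, so $P$ is a cheapest admissible
partition of $X$. It visits each table entry at most once, because the trace branches only into
disjoint subtrees of $T$. Hence Steps~1 and~2 take $O(n^2)$ time. This proves Theorem~\ref{th:dp},
and with it Theorem~\ref{th:main}.

\begin{thebibliography}{99}

\bibitem{ACK+26}
Ard\'evol Mart\'{\i}nez, V., Chaplick, S., Kelk, S., Meuwese, R., Mihal\'ak, M., and Stamoulis, G. (2026)
Relaxed agreement forests of phylogenetic trees.
{\em Journal of Graph Algorithms and Applications}, {\bf 30}, 25-46.

\bibitem{BAK12}
Bansal, M.S., Alm, E.J., and Kellis, M. (2012)
Efficient algorithms for the reconciliation problem with gene duplication, horizontal transfer and loss.
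{\em Bioinformatics}, {\bf 28}, i283-i291.

\bibitem{BSMA06}
Bonet, M.L., St.~John, K., Mahindru, R., and Amenta, N. (2006)
Approximating subtree distances between phylogenies.
{\em Journal of Computational Biology}, {\bf 13}, 1419-1434.

\bibitem{BMS08}
Bordewich, M., McCartin, C., and Semple, C. (2008)
A 3-approximation algorithm for the subtree distance between phylogenies.
{\em Journal of Discrete Algorithms}, {\bf 6}, 458-471.

\bibitem{BS05}
Bordewich, M. and Semple, C. (2005)
On the computational complexity of the rooted subtree prune and regraft distance.
{\em Annals of Combinatorics}, {\bf 8}, 409-423.

\bibitem{CMW16a}
Chen, Z.-Z., Machida, E., and Wang, L. (2016)
An improved approximation algorithm for rSPR distance.
{\em Proceedings of COCOON 2016}, LNCS {\bf 9797}, 468-479.

\bibitem{CMW16b}
Chen, Z.-Z., Machida, E., and Wang, L. (2016)
A cubic-time 2-approximation algorithm for rSPR distance. arXiv:1609.04029.

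\bibitem{DJPSY94}
Dahlhaus, E., Johnson, D.S., Papadimitriou, C.H., Seymour, P.D., and Yannakakis, M. (1994)
The complexity of multiterminal cuts.
{\em SIAM Journal on Computing}, {\bf 23}, 864-894.

\bibitem{FKV25}
Frohn, M., Kelk, S., and Vychytilova, S. (2025)
A branch-\&-price approach to the unrooted maximum agreement forest problem.
{\em Operations Research Letters}, {\bf 63}, 107364.

\bibitem{HJWZ96}
Hein, J., Jiang, T., Wang, L., and Zhang, K. (1996)
On the complexity of comparing evolutionary trees.
{\em Discrete Applied Mathematics}, {\bf 71}, 153-169.

\bibitem{OSSSZ23}
Olver, N., Schalekamp, F., van der Ster, S., Stougie, L., and van Zuylen, A. (2023)
A duality based 2-approximation algorithm for maximum agreement forest.
{\em Mathematical Programming}, {\bf 198}, 811-853.

\bibitem{RSW07}
Rodrigues, E.M., Sagot, M.-F., and Wakabayashi, Y. (2007)
The maximum agreement forest problem: Approximation algorithms and computational experiments.
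{\em Theoretical Computer Science}, {\bf 374}, 91-110.

\bibitem{SvZvdS16}
Schalekamp, F., van Zuylen, A., and van der Ster, S. (2016)
A duality based 2-approximation algorithm for maximum agreement forest.
{\em Proceedings of ICALP 2016}, 70:1-70:14.

\bibitem{SFYW16}
Shi, F., Feng, Q., You, J., and Wang, J. (2016)
Improved approximation algorithm for maximum agreement forest of two rooted binary phylogenetic trees.
{\em Journal of Combinatorial Optimization}, {\bf 32}, 111-143.

\bibitem{SPZ+26}
Shi, F., Peng, Y., Zeng, X., Liu, J., Feng, Q., and Wang, J. (2026)
Balanced divide and conquer for rooted maximum agreement forests. arXiv:2611.27160.

\bibitem{SW93}
Steel, M. and Warnow, T. (1993)
Kaikoura tree theorems: Computing the maximum agreement subtree.
{\em Information Processing Letters}, {\bf 48}, 77-82.

\bibitem{WZ09}
Whidden, C. and Zeh, N. (2009)
A unifying view on approximation and FPT of agreement forests.
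{\em Proceedings of WABI 2009}, LNCS {\bf 5724}, 390-401.

\end{thebibliography}
\end{document}
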